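\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pre}{Preper}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{conj*}{Conjecture}
\newtheorem{exmp}{Example}
\newtheorem*{rem}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\D{\mathbb{D}}
\def\P{\mathbb{P}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}

\begin{document}
\title{Determination of preperiodic points for all morphisms of $\P^N$ of bounded height}
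\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $N \geq 1$ and $d \geq 2$. Consider the pairs $(f,P)$, defined over number fields of degree at most $B$, in which $f:\P^N \to \P^N$ is a morphism of degree $d$ and logarithmic height at most $B$ and $P$ is preperiodic for $f$. We show that all of these pairs lie on a single algebraic set of degree polynomial in $B$, every point of which is again a preperiodic pair. We also show that the preperiodic points of degree at most $B$ of any such $f$ can be found in polynomial time with the help of a table that does not depend on $f$. The table has size polynomial in $B$ and can be checked in polynomial time. Over $\F_q(t)$ the rational preperiodic points can be found in polynomial time with no table.
\end{abstract}

\maketitle

Let $K$ be a number field and $f:\P^N \to \P^N$ a morphism of degree $d \geq 2$ over $K$. A point $P$ is \emph{preperiodic of period $(m,n)$} if
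\begin{equation*}
    f^{m+n}(P) = f^m(P),
\end{equation*}
where $m \geq 0$ and $n \geq 1$, and it is \emph{periodic} if one can take $m=0$. By a theorem of Northcott \cite{Northcott}, the set $\Pre(f,K)$ of $K$-rational preperiodic points is finite. One would like to know how to find this set and how it varies with $f$. The expected answer to the second question is the following.

\begin{conj*}[Morton--Silverman \cite{MS}]
The cardinality of $\Pre(f,K)$ is bounded in terms of $N$, $d$, and $[K:\Q]$.
\end{conj*}

Most of the progress concerns $N=1$. Baker \cite{Baker} gave a bound $O(D \log D)$, with $D=[K:\Q]$, for a fixed map. Benedetto \cite{Benedetto} gave a bound $O(s\log s)$ for polynomials with $s$ bad places. Zhang \cite{Zhang} recently proved uniform boundedness for $z^d+c$, $d \geq 4$, over each fixed number field, and Ji--Xie \cite{JX} proved the complex function field analog for one-parameter families. In every dimension, a prime of good reduction bounds the lengths of the rational cycles \cite{Hutz09}.

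For the first question, Hutz \cite{Hutz} gave an algorithm that works for all $N$. It restricts the possible periods by reducing modulo primes, lifts periodic points $p$-adically, and then takes preimages. Doyle--Faber--Krumm \cite{DFK} treated quadratic polynomials by searching points of bounded height. Neither method comes with a polynomial bound on the running time. The number of points below the height bound is exponential in the height of $f$, and the equation $f^n(P)=P$ has degree exponential in $n$.

For abelian varieties this difficulty does not arise. Transcendence estimates going back to Masser \cite{Masser84} and David \cite{David} bound the order of a torsion point by a polynomial in its degree and the height of the variety, and the equation $[n]P=0$ has degree polynomial in $n$. Hence, in a family, the torsion points of small degree on the fibers of small height all lie on a torsion subscheme of small degree. In this article we prove the same conclusion for the family of all morphisms of $\P^N$, where there is no group law, and we turn the proof into an algorithm.

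Throughout, $h$ is the absolute logarithmic height, and $h(f)$ is the height of the point of $\P^L$ given by the coefficients of $f$. The morphisms of degree $d$ form an open subset $\Hom_d^N \subset \P^L$. The letter $A$ denotes a constant depending only on $N$ and $d$, not always the same.

\begin{thm}\label{thm_algorithm}
Fix $N \geq 1$ and $d \geq 2$. There is a deterministic algorithm and, for each integer $B \geq 2$, a table of at most $B^A$ bits with the following property. Given the table, a number field $K$ with $[K:\Q] \leq B$, and $f \in \Hom_d^N(K)$ with $h(f) \leq B$, the algorithm computes $\Pre(f,K)$, and more generally all preperiodic points $P$ with $[K(P):\Q] \leq B$, in time polynomial in $B$ and the length of the input. The validity of the table can be checked in time polynomial in $B$.
\end{thm}

The table depends on neither $f$ nor $K$. A list of the answers for all the maps that it serves would have size exponential in $B$.

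Let $\cP(B)$ be the set of pairs $(f,P) \in (\Hom_d^N \times \P^N)(\Qbar)$ such that
\begin{equation*}
    [\Q(f,P):\Q] \leq B, \qquad h(f) \leq B, \qquad P \text{ is preperiodic for } f.
\end{equation*}
The \emph{total degree} of an algebraic set is the sum of the degrees of its geometrically irreducible components, of all dimensions. In $\P^L \times \P^N$ degrees are taken in the Segre embedding.

\begin{thm}\label{thm_structure}
For each integer $B \geq 2$ there is a Zariski closed set $Z_B \subset \Hom_d^N \times \P^N$, defined over $\Q$, such that
\begin{enumerate}
    \item $Z_B$ contains $\cP(B)$;
    \item for every $f \in \Hom_d^N(\Qbar)$, the fiber of $Z_B$ over $f$ has at most $B^A$ points and is mapped into itself by $f$, so that it consists of preperiodic points;
    \item $Z_B$ has total degree at most $B^A$.
\end{enumerate}
\end{thm}

Thus the preperiodic points of all these maps are accounted for by polynomially many families of polynomial degree, along which the point stays preperiodic, together with polynomially many isolated pairs. For example, among the roughly $H^2$ rational numbers $c$ of multiplicative height at most $H$, all but $(\log H)^A$ are such that $z^2+c$ has no rational cycle longer than $A \log\log H$ (Corollary \ref{cor_unicritical}).

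These theorems do not prove the Morton--Silverman conjecture. We also do not know how to construct the table in polynomial time, so Theorem \ref{thm_algorithm} is a statement about polynomial time after precomputation. Over $\F_q(t)$ the precomputation can be removed (Theorem \ref{thm_ff}).

The proofs use auxiliary polynomials in the manner of Bombieri--Pila \cite{BP} and, for points of growing degree, Masser \cite{Masser11}. Boxall--Jones--Schmidt \cite{BJS} applied such methods to the iteration of a fixed polynomial in one variable. The products of iterates in Lemma \ref{lem_span} are a version of those introduced by Baker \cite{Baker} on $\P^1$ and by Looper \cite{Looper} in higher dimension. Proposition \ref{prop_charts}, which supplies the uniformity in $f$, is a weak form of the parametrization theorems of Yomdin \cite{Yomdin} and Binyamini--Novikov \cite{BN}. We prove the version that we need.

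Section \ref{sect_problem} explains the approach and proves two preliminary lemmas. Section \ref{sect_algorithm} constructs the table and proves Theorem \ref{thm_algorithm}. Section \ref{sect_subvarieties} proves Theorem \ref{thm_structure}, and Section \ref{sect_uniform} applies it to families. Section \ref{sect_examples} contains examples, remarks on running time, the function field case, and some open questions.

\section{Discussion of the problem}\label{sect_problem}

We want equations of low degree that are satisfied by all the preperiodic points in question, whatever their periods. The only property of a preperiodic point that we use is that its first $k$ iterates all have small height. A form of bounded degree in each of these $k$ iterates then has a value whose height grows linearly in $k$. As a form in $P$ alone, however, it has degree about $d^k$, and every form of that degree arises in this way. This leaves enough room to make many such forms very small on a whole region of pairs $(f,P)$, and the product formula forces them to vanish at the preperiodic pairs in the region.

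Write $x=(x_0,\ldots,x_N)$, let $a=(a_0,\ldots,a_L)$ be the coefficients of $f$, and let
\begin{equation*}
    F=(F_0,\ldots,F_N) \in \Z[a,x]^{N+1}
\end{equation*}
be the universal homogeneous lift. We write $F^j(x)$ for its iterates in the variable $x$. Put
\begin{equation*}
    \rho = N(d-1), \qquad e=(N+1)d^N.
\end{equation*}
The resultant $\Res \in \Z[a]$ is a form of degree $e$. Over any field it is nonzero at $a$ exactly when $F$ defines a morphism. There are identities
\begin{equation}\label{eq_macaulay}
    \Res(a)\, x_j^{\rho+d} = \sum_{i=0}^N b_{ij}(a,x)F_i(a,x), \qquad 0 \leq j \leq N,
\end{equation}
with $b_{ij} \in \Z[a,x]$ of bidegree $(e-1,\rho)$, and the same holds with any monomial of degree $\rho+d$ in place of $x_j^{\rho+d}$ \cite[Chapter I]{Macaulay}.

For a place $v$ of a number field $K$, we normalize $\abs{\cdot}_v$ to be the extension of the usual real or $p$-adic absolute value raised to the power $[K_v:\Q_v]/[K:\Q]$. Then the product formula holds and $h(Q)=\sum_v \log\norm{x}_v$ for any lift $x$ of $Q$. Here $\norm{\cdot}$ is the maximum norm. For a polynomial $g$ we write $\norm{g}_1$ for the sum of the absolute values of its coefficients. Implied constants depend only on $N$ and $d$ unless stated otherwise, and $B \geq 2$ is an integer.

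The first lemma is the usual height bound; compare \cite{Hutz}.

\begin{lem}\label{lem_height}
There is an integer $C_1=C_1(N,d) \geq 1$ such that $h(Q) \leq C_1B$ whenever $h(f) \leq B$ and $Q$ is preperiodic for $f$.
\end{lem}
\begin{proof}
Taking absolute values in (\ref{eq_macaulay}) and applying the product formula to $\Res(a) \neq 0$ gives
\begin{equation}\label{eq_height}
    d\,h(Q) \leq h(f(Q)) + (e-1)h(f) + O(1)
\end{equation}
for every $Q \in \P^N(\Qbar)$. Apply this to a point of largest height in the finite orbit.
\end{proof}

\begin{defn}
For $k \geq 1$, let $\cW$ be the $\Z$-module of forms $G(x^{(0)},\ldots,x^{(k-1)})$ of degree $\rho$ in each of $k$ blocks of $N+1$ variables. It has a basis of
\begin{equation*}
    R=\binom{N+\rho}{N}^k
\end{equation*}
monomials, which we denote by $\eta$. For $G \in \cW$ put
\begin{equation*}
    \widetilde{G}(a,x) = G\big(x,F(x),\ldots,F^{k-1}(x)\big).
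\end{equation*}
This is a bihomogeneous polynomial. Its degree in $x$ is
\begin{equation*}
    M=\rho(1+d+\cdots+d^{k-1})=N(d^k-1),
\end{equation*}
and its degree in $a$ is at most $M$.
\end{defn}

\begin{lem}\label{lem_span}
Let $K$ be any field and let $a \in K^{L+1}$ satisfy $\Res(a) \neq 0$. Then $G \mapsto \widetilde{G}(a,\cdot)$ maps $\cW \otimes K$ onto the space $K[x]_M$ of forms of degree $M$.
\end{lem}
\begin{proof}
Every form of degree at least $\rho+d$ lies in the ideal $(F_0,\ldots,F_N)$. Hence
\begin{equation*}
    K[x]_{\rho+dj}=\sum_{i=0}^N F_i\, K[x]_{\rho+d(j-1)} \qquad (j \geq 1).
\end{equation*}
By induction on $j$, the space $K[x]_{\rho+dj}$ is spanned by the products $g(x)\,g'(F(x))$ with $g \in K[x]_\rho$ and $g' \in K[x]_j$. Since $N(d^k-1)=\rho+dN(d^{k-1}-1)$, the lemma follows by induction on $k$.
\end{proof}

\begin{exmp}
For $f(z)=z^2+c$ we have $\rho=1$. The lemma says that the $2^k$ products $\prod_{j \in J} f^j(z)$, with $J \subseteq \{0,\ldots,k-1\}$, span the polynomials of degree less than $2^k$. At a preperiodic point each of these products has height $O(k(h(c)+1))$, whereas $z^{2^k-1}$ has height $(2^k-1)h(z)$.
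\end{exmp}

\section{Algorithm}\label{sect_algorithm}

The main part of the table is a collection of lists of forms in $\cW$. Given $f$ over $K$, the algorithm has three steps.
\begin{enumerate}
    \item For each list, substitute the iterates of $f$ into its forms, and use linear algebra to obtain a polynomial in one variable for each ratio $x_i/x_j$.
    \item Find the roots of these polynomials in $K$ and combine them into a finite set $\Sigma \subset \P^N(K)$.
    \item While some $P \in \Sigma$ has $f(P) \notin \Sigma$, delete $P$. Output what remains.
\end{enumerate}
We first say what a table is, then show that small tables exist, and then justify these steps.

\subsection{Tables}
Let $\nu=L+N+2$ be the number of variables $z=(a,x)$. Fix an integer $C_2$ with
\begin{equation}\label{eq_C2}
    C_2\log 2 > \log\binom{N+\rho}{N} + \rho C_1.
\end{equation}
Define, as functions of $k$,
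\begin{equation*}
    T=C_2kB^2, \qquad S=T+\lceil \log_2 R\rceil+2\nu+3, \qquad r=4S^{\nu+1}.
\end{equation*}
From now on $k$ is the least positive integer for which $M \geq r$. Since $M$ grows exponentially in $k$ and $r=O((kB^2)^{\nu+1})$, we have $k=O(\log B)$. Therefore $M$, $R$, $T$, $S$, and $r$ are all $B^{O(1)}$. Also $R>M \geq r$, by Lemma \ref{lem_span}.

For a finite set $\cE \subset \Z[z]$ and an integer $\lambda$, put
\begin{equation*}
    U(\cE,\lambda)=\big\{z \in \C^\nu : \norm{z} \leq 2^\lambda, \text{ and each } g \in \cE \text{ has } g(z)=0 \text{ or } \abs{g(z)} \geq 2^{-\lambda}\big\}.
\end{equation*}

\begin{defn}\label{def_table}
A \emph{list} is a set of $R-r$ linearly independent forms in $\cW$ with coefficients in $\{0,\pm1\}$. A \emph{table for $B$} consists of a nonempty finite set $\cE$ of nonzero polynomials in $\Z[z]$, an integer $\lambda$, and finitely many lists, subject to two conditions.
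\begin{enumerate}
    \item[(T1)] For every $g \in \cE$ we have $\lambda \geq 2B\big(\log_2\norm{g}_1+2C_1B(1+\deg g)\big)$.
    \item[(T2)] For every $z \in U(\cE,\lambda)$ there is a list $\cL$ in the table such that
    \begin{equation*}
        \abs{\widetilde{G}(z)} \leq 2^{-T}\max_\eta \abs{\widetilde{\eta}(z)} \qquad \text{for all } G \in \cL.
    \end{equation*}
\end{enumerate}
When we measure the size of a table, polynomials are written densely and $\lambda$ is written in unary.
\end{defn}

For a list $\cL$, let $V_\cL \subset \Hom_d^N \times \P^N$ be the common zero set of the forms $\widetilde{G}$ with $G \in \cL$.

\begin{prop}\label{prop_vanishing}
For any table for $B$, every pair in $\cP(B)$ lies in $V_\cL$ for some list $\cL$ of the table.
\end{prop}
\begin{proof}
Let $(f,P) \in \cP(B)$ and $K=\Q(f,P)$. Fix an embedding $K \subset \C$, with corresponding place $v_0$. Choose lifts $a$ and $x$ of $f$ and $P$, each having a coordinate equal to $1$, and put $z=(a,x) \in K^\nu$. By Lemma \ref{lem_height}, $h(1:z) \leq 2C_1B$. Hence
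\begin{equation*}
    h(g(z)) \leq \log\norm{g}_1+2C_1B\deg g \qquad (g \in \cE).
\end{equation*}
Every nonzero $\alpha \in K$ satisfies $\abs{\log\abs{\alpha}} \leq B\,h(\alpha)$. So (T1) gives $z \in U(\cE,\lambda)$. Let $\cL$ be a list given by (T2), and suppose that $\widetilde{G}(z) \neq 0$ for some $G \in \cL$.

At every place $v$ of $K$,
\begin{equation*}
    \max_\eta\abs{\widetilde{\eta}(z)}_v=\prod_{j=0}^{k-1}\norm{F^j(x)}_v^{\rho}.
\end{equation*}
We estimate $\widetilde{G}(z)$ by (T2) at $v_0$, where $[K_{v_0}:\R]/[K:\Q] \geq 1/B$, and by the triangle inequality elsewhere. The product formula and Lemma \ref{lem_height} give
\begin{align*}
    0=\sum_v\log\abs{\widetilde{G}(z)}_v
    &\leq -\frac{T\log 2}{B}+\log R+\rho\sum_{j=0}^{k-1}h(f^j(P))\\
    &\leq -C_2kB\log 2+k\log\binom{N+\rho}{N}+k\rho C_1B.
\end{align*}
This contradicts (\ref{eq_C2}).
\end{proof}

The next lemma holds for every morphism. In particular, there is no exceptional set of maps on which the equations of a list degenerate.

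\begin{lem}\label{lem_finite}
Let $\cL$ be a list, $K$ a field of characteristic zero, and $f \in \Hom_d^N(K)$, with lift $a$. Let $I \subset K[x]_M$ be the span of the forms $\widetilde{G}(a,\cdot)$ with $G \in \cL$.
\begin{enumerate}
    \item The fiber of $V_\cL$ over $f$ has at most $r$ geometric points.
    \item For all $i \neq j$ there is a nonzero $g_{ij} \in K[t]$ of degree at most $r$ with $x_j^M g_{ij}(x_i/x_j) \in I$.
\end{enumerate}
\end{lem}
\begin{proof}
The span of $\cL$ has codimension $r$ in $\cW \otimes K$. By Lemma \ref{lem_span}, $I$ has codimension at most $r$ in $K[x]_M$. Any $r+1$ distinct points impose independent conditions on forms of degree $M \geq r$, which proves (1). The $r+1$ monomials $x_i^ux_j^{M-u}$, $0 \leq u \leq r$, are linearly dependent modulo $I$, which proves (2).
\end{proof}

\subsection{Charts}
To build a table we cover $U(\cE,\lambda)$ by a small number of holomorphic images of polydiscs, on each of which the functions $\widetilde{\eta}$ vary little. In this subsection $\nu \geq 0$ is arbitrary, and implied constants depend only on $\nu$. Let $\D \subset \C$ be the open unit disc.

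\begin{defn}
A \emph{chart} is a holomorphic map $\phi:\D^\nu \to \C^\nu$, not necessarily injective. It \emph{covers} the points of $\phi(\frac12\D^\nu)$. A holomorphic function $u$ on $\D^\nu$ is \emph{steady} if
\begin{equation*}
    \abs{u(w)-u(0)} \leq \tfrac{1}{10}\abs{u(0)} \qquad \text{for all } w \in \D^\nu.
\end{equation*}
A set of nonzero polynomials in $\Z[z]$ has \emph{complexity at most $\beta$} if it has at most $\beta$ members, each of degree at most $\beta$ and with coefficients of absolute value at most $2^\beta$.
\end{defn}

Note that a steady function is either identically zero or nowhere zero.

\begin{lem}\label{lem_subdivide}
Let $\phi$ be a chart, $U \subset \C^\nu$, and $\Lambda \geq 1$. Consider a family of nowhere vanishing holomorphic functions $u$ on $\D^\nu$ such that $\log\abs{u} \leq \Lambda$ on $\D^\nu$ and $\log\abs{u} \geq -\Lambda$ on $\phi^{-1}(U)$. There are $O(\Lambda^{2\nu})$ affine maps $\alpha:\D^\nu \to \D^\nu$ such that every $u \circ \alpha$ is steady and the charts $\phi \circ \alpha$ cover all points of $U$ covered by $\phi$.
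\end{lem}
\begin{proof}
Put $\epsilon=1/(200\Lambda)$. Choose a maximal subset of $\phi^{-1}(U) \cap \frac12\D^\nu$ whose points are at mutual distance at least $\epsilon/2$. It has $O(\Lambda^{2\nu})$ points $w_0$, and the maps $\alpha(w)=w_0+\epsilon w$ have the covering property.

Fix $w \in \D^\nu$. The function $\zeta \mapsto \log\big(u(w_0+\zeta w)/u(w_0)\big)$ is holomorphic for $\abs{\zeta}<1/2$, vanishes at $0$, and has real part at most $2\Lambda$. By the Borel--Carath\'eodory inequality, its absolute value at $\zeta=\epsilon$ is at most $4\Lambda\epsilon/(\frac12-\epsilon)<1/20$. Hence $u \circ \alpha$ is steady.
\end{proof}

\begin{prop}\label{prop_charts}
Let $\beta \geq 2$ and let $\cE_0 \subset \Z[z_1,\ldots,z_\nu]$ have complexity at most $\beta$. There is a set $\cE \supseteq \cE_0$ of complexity $\beta^{O(1)}$ with the following property. For every integer $\lambda \geq \beta$, the set $U(\cE,\lambda)$ is covered by $\lambda^{O(1)}$ charts $\phi$ such that $\log\norm{\phi} \leq \lambda^{O(1)}$ and $g \circ \phi$ is steady for every $g \in \cE_0$.
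\end{prop}
\begin{proof}
We use induction on $\nu$. The case $\nu=0$ is trivial.

\emph{The set $\cE$.} Let $p=z_\nu\prod_{g \in \cE_0}g$ and $m=\deg p$. Choose integers $0 \leq c_i \leq m$ such that the top homogeneous part of $p$ is nonzero at $(c_1,\ldots,c_{\nu-1},1)$. We work in the coordinates $z_i'=z_i-c_iz_\nu$, for $i<\nu$, and $t=z_\nu$. Then $p=\gamma t^m+\cdots$ with $\gamma$ a nonzero integer, and each $g \in \cE_0$ also has constant leading coefficient in $t$. The roots $t_1,\ldots,t_m$ of $p(z',\cdot)$ satisfy
\begin{equation}\label{eq_roots}
    \abs{t_i} \leq 2^{\beta^{O(1)}}\max(1,\norm{z'}).
\end{equation}
Put $\sigma_j=\sum_i(\gamma t_i)^j \in \Z[z']$ and
\begin{equation*}
    H_\ell=\det(\sigma_{i+j})_{0 \leq i,j<\ell}=\sum_{\#J=\ell}\ \prod_{\substack{i,j \in J\\ i<j}}\gamma^2(t_i-t_j)^2, \qquad 1 \leq \ell \leq m.
\end{equation*}
The second equality is the Cauchy--Binet formula. If $p(z',\cdot)$ has exactly $\ell$ distinct roots $y_1,\ldots,y_\ell$, with multiplicities $m_1,\ldots,m_\ell$, then $H_j(z')=0$ for $j>\ell$ and
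\begin{equation}\label{eq_hankel}
    H_\ell(z')=m_1\cdots m_\ell\prod_{i<j}\gamma^2(y_i-y_j)^2 \neq 0.
\end{equation}
Let $\cH_0$ be the set of those $H_\ell$ that are nonzero polynomials. By (\ref{eq_roots}) and Cauchy's estimates, it has complexity $\beta^{O(1)}$. Let $\cH \supseteq \cH_0$ be given by the inductive hypothesis, and put $\cE=\cE_0 \cup \{p\} \cup \cH$.

\emph{Charts in the base.} Let $\lambda \geq \beta$. Choose an integer $\lambda'=\lambda^{O(1)}$ that exceeds both $\lambda+\log_2(m+1)$ and our bound for the complexity of $\cH_0$. Then $z \in U(\cE,\lambda)$ implies $z' \in U':=U(\cH,\lambda')$. Cover $U'$ by $\lambda^{O(1)}$ charts $\psi$ as in the inductive hypothesis.

On such a chart each $H_j \circ \psi$ is identically zero or nowhere zero, so the number $\ell$ of distinct roots of $p(\psi(w'),\cdot)$ is constant. By continuity of roots, no root splits as $w'$ varies. Since $\D^{\nu-1}$ is simply connected, the distinct roots are given by holomorphic functions $y_1(w'),\ldots,y_\ell(w')$, and each $g \in \cE_0 \cup \{p\}$ factors as
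\begin{equation}\label{eq_factor}
    g(\psi(w'),t)=\gamma_g\prod_{i=1}^\ell(t-y_i(w'))^{m_{g,i}}
\end{equation}
with a constant $\gamma_g \neq 0$ and constant exponents $m_{g,i} \geq 0$. By (\ref{eq_roots}), $\log\abs{y_i} \leq \lambda^{O(1)}$. On $\psi^{-1}(U')$ we have $\abs{H_\ell \circ \psi} \geq 2^{-\lambda'}$, so there (\ref{eq_hankel}) gives $\log\abs{y_i-y_j} \geq -\lambda^{O(1)}$ for $i \neq j$. By Lemma \ref{lem_subdivide}, we may therefore assume that all the differences $y_i-y_j$ are steady.

\emph{Charts in the fiber.} Let $(z',t) \in U(\cE,\lambda)$, and write $z'=\psi(w_0')$ with $w_0' \in \frac12\D^{\nu-1}$. Let $y_i(w_0')$ be a root nearest to $t$, and put $\tau=t-y_i(w_0')$. If $\tau \neq 0$, then $\abs{p(z',t)} \geq 2^{-\lambda}$, and (\ref{eq_factor}) gives $\abs{\log\abs{\tau}} \leq \lambda^{O(1)}$. Hence there is a set $\Omega \subset \C$ of $\lambda^{O(1)}$ numbers, containing $0$, bounded by $2^{\lambda^{O(1)}}$, and independent of $(z',t)$, such that
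\begin{equation*}
    \tau=\omega(1+w_0/10) \qquad \text{for some } \omega \in \Omega \text{ and } \abs{w_0}<1/2.
\end{equation*}
Thus $(z',t)$ is covered by the chart
\begin{equation}\label{eq_chart}
    \phi(w',w)=\big(\psi(w'),\ y_i(w')+\omega(1+w/10)\big).
\end{equation}

We claim that each factor $t-y_j$ is identically zero or nowhere zero on this chart. This is clear if $\omega=0$ or $j=i$. Otherwise, suppose that $\omega(1+w/10)=(y_j-y_i)(w')$ at some point, and put $\theta=(y_j-y_i)(w_0')$. Then
\begin{equation*}
    \frac{\theta}{\tau}=\frac{(y_j-y_i)(w_0')}{(y_j-y_i)(w')}\cdot\frac{1+w/10}{1+w_0/10}
\end{equation*}
is a product of four numbers $(1+\zeta)^{\pm1}$ with $\abs{\zeta} \leq 1/10$. So $\abs{\theta/\tau-1} \leq (10/9)^4-1<1$. This says that $\abs{t-y_j(w_0')}=\abs{\tau-\theta}<\abs{\tau}$, contrary to the choice of $i$. The claim follows.

There are $\lambda^{O(1)}$ charts of the form (\ref{eq_chart}). Keep those for which every $g \circ \phi$, $g \in \cE_0$, is identically zero or nowhere zero. By the claim and (\ref{eq_factor}), they cover $U(\cE,\lambda)$. The functions $g \circ \phi$ that are nowhere zero are bounded above by $2^{\lambda^{O(1)}}$, and are bounded below by $2^{-\lambda}$ on $\phi^{-1}(U(\cE,\lambda))$. A second application of Lemma \ref{lem_subdivide} makes them steady.
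\end{proof}

\subsection{Existence of small tables}
We return to $\nu=L+N+2$.

\begin{prop}\label{prop_table}
There is a table for $B$ of size $B^{O(1)}$.
\end{prop}
\begin{proof}
The $R$ polynomials $\widetilde{\eta}$ have degree at most $2M$ and coefficients of size $2^{O(M)}$. So they form a set $\cE_0$ of complexity at most $\beta=B^{O(1)}$. Take $\cE$ from Proposition \ref{prop_charts}, and take $\lambda=B^{O(1)}$ with $\lambda \geq \beta$ and large enough for (T1). Then $U(\cE,\lambda)$ is covered by $B^{O(1)}$ charts $\phi$ on which every $\widetilde{\eta}$ is steady. For each chart we construct a list that satisfies the inequality in (T2) at all points covered by the chart.

Let $\mu=\max_\eta\abs{\widetilde{\eta}(\phi(0))}$. If $\mu=0$, then every $\widetilde{G} \circ \phi$ vanishes and any list will do. Suppose $\mu>0$. On $\D^\nu$ we have
\begin{equation}\label{eq_mu}
    \mu/2 \leq \max_\eta\abs{\widetilde{\eta} \circ \phi} \leq 2\mu.
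\end{equation}
If $G \in \cW$ has coefficients in $\{0,\pm1\}$, then $u_G=\mu^{-1}\,\widetilde{G} \circ \phi$ is bounded by $2R$ on $\D^\nu$, and hence so are its Taylor coefficients at $0$. Call such a form \emph{small} if $\abs{u_G} \leq 2^{-T-1}$ on $\frac12\D^\nu$. By (\ref{eq_mu}), it is enough to find $R-r$ linearly independent small forms.

Take any $r+1$ monomials $\eta$, and consider the $2^{r+1}$ sums $G$ of subsets of them. To each sum attach the real and imaginary parts of the $S^\nu$ Taylor coefficients of $u_G$ whose exponents are all less than $S$. This gives a point of $[-2R,2R]^{2S^\nu}$. Since $4R+1 \leq 2^S$, this cube is covered by at most
\begin{equation*}
    (4R\,2^S+1)^{2S^\nu} \leq 2^{4S^{\nu+1}}=2^r
\end{equation*}
cubes of side $2^{-S}$. So two of the sums give points in the same small cube. Their difference $G$ is nonzero and has coefficients in $\{0,\pm1\}$. Estimating separately the terms with all exponents less than $S$ and the remaining terms, we find on $\frac12\D^\nu$ that
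\begin{equation*}
    \abs{u_G} \leq 2\cdot2^{-S}\cdot2^\nu+2R\cdot\nu\,2^{-S}\cdot2^\nu \leq 2^{2\nu+1}R\,2^{-S} \leq 2^{-T-1}.
\end{equation*}
Thus any $r+1$ monomials are linearly dependent modulo the span of the small forms. This span therefore has codimension at most $r$ in $\cW \otimes \Q$.
\end{proof}

\subsection{Finding the points}
A number field is given as $\Q[t]/(g)$, and its elements as polynomials in $t$. We use two standard algorithms.
\begin{itemize}
    \item A polynomial in one variable over a number field can be factored in deterministic polynomial time, the field being part of the input \cite{Lenstra83}.
    \item For a fixed number of real variables, the solvability of a Boolean combination of polynomial equations and inequalities over $\Z$ can be decided in time polynomial in the length of the formula, the degrees, and the bit lengths of the coefficients \cite{Renegar}.
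\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm_algorithm}]
Take the table of Proposition \ref{prop_table}. The polynomials $\widetilde{G}$ have a fixed number of variables, and their degrees and the bit lengths of their coefficients are $B^{O(1)}$. So they can be computed and specialized at $f$ in polynomial time. For each list, linear algebra over $K$ then gives polynomials $g_{ij}$ as in Lemma \ref{lem_finite}. This is step (1).

In step (2), for each list and each $j$, we put into $\Sigma$ the points of $\P^N(K)$ with $x_j=1$ and $g_{ij}(x_i)=0$ for all $i \neq j$. Each list contributes at most $(N+1)r^N$ points, and they are found by factoring the $g_{ij}$. By Proposition \ref{prop_vanishing}, $\Sigma$ contains $\Pre(f,K)$.

Step (3) never deletes a preperiodic point, since the image of such a point is again in $\Pre(f,K)$. It stops after at most $\#\Sigma=B^{O(1)}$ deletions, with a finite set that is mapped into itself by $f$. Every point of such a set is preperiodic. So the output is $\Pre(f,K)$.

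Next let $P$ be preperiodic with $[K(P):\Q] \leq B$. By Proposition \ref{prop_vanishing}, for some list and some $j$ its affine coordinates are again roots of the $g_{ij}$. We factor these $N$ polynomials in turn, each over the fields generated by roots of the earlier ones, and discard fields of degree greater than $B$ over $\Q$. Since $N$ is fixed, this takes polynomial time. It produces $B^{O(1)}$ fields $K'$, among which is every such $K(P)$, up to $K$-isomorphism. We run the algorithm over each $K'$.

Finally, linear independence of the lists and (T1) are checked directly. The failure of (T2) is an existential sentence in the $2\nu$ real coordinates of $z$, whose length and degrees are polynomial in $B$ and the size of the table. So (T2) can also be checked in polynomial time.
\end{proof}

\section{Preperiodic subvarieties}\label{sect_subvarieties}

Put $X=\Hom_d^N \times \P^N$, let $\pi:X \to \Hom_d^N$ be the projection, and define
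\begin{equation*}
    \Psi:X \to X, \qquad \Psi(f,P)=(f,f(P)).
\end{equation*}
We work over $\Qbar$. The closed set $\{\Psi^{m+n}=\Psi^m\}$ is the union, over all $f$, of the supports of the cycles $\Phi_{m,n}(f)$ of \cite{Hutz}. Its degree is exponential in $m+n$. The set $Z_B$ will be contained in a finite union of these sets, but it cannot be obtained by taking them whole; see Example \ref{ex_period}.

Write $\delta(Z)$ for the total degree of a closed subset $Z$ of $X$ or of $\Hom_d^N$. We use the following standard facts.
\begin{enumerate}
    \item[(D1)] $\delta(Z \cap Z') \leq \delta(Z)\delta(Z')$.
    \item[(D2)] If $Z \subset X$ is cut out by bihomogeneous forms whose two degrees are at most $u$, then $\delta(Z) \leq u^{L+N}\delta(X)$.
    \item[(D3)] $\delta(\pi(Z)) \leq \delta(Z)$ and $\delta(\pi^{-1}(Y)) \leq 2^{L+N}\delta(Y)$.
\end{enumerate}
The first two are forms of B\'ezout's inequality \cite[\S 8.4 and \S 12.3]{Fulton}. The third follows by writing the Segre class as the sum of the two hyperplane classes and expanding its powers.

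Fix a table as in Proposition \ref{prop_table}, and put
\begin{equation*}
    V=\bigcup_\cL V_\cL, \qquad V'=V \cap \Psi^{-1}(V), \qquad Z_B=\bigcap_{j \geq 0}\Psi^{-j}(V).
\end{equation*}
The sets $V_\cL$ and $V_\cL \cap \Psi^{-1}(V_{\cL'})$ are cut out by forms whose two degrees are at most $dM$. By (D2),
\begin{equation}\label{eq_degV}
    \delta(V) \leq B^{O(1)} \qquad \text{and} \qquad \delta(V') \leq B^{O(1)}.
\end{equation}
By Lemma \ref{lem_finite}, the fibers of $V$ over $\Hom_d^N$ have $B^{O(1)}$ points. We cannot bound $\delta(Z_B)$ in the same way, since the equations of $\Psi^{-j}(V)$ have degree exponential in $j$. The next lemma lets us work with $V$ and $V'$ alone. For $Y \subset \Hom_d^N$ and $Z \subset X$, write $Z|_Y=Z \cap \pi^{-1}(Y)$.

\begin{lem}\label{lem_stratify}
Let $Y \subset \Hom_d^N$ be closed and irreducible. There is a closed set $Y' \subsetneq Y$ with $\delta(Y') \leq (B\delta(Y))^{O(1)}$ such that $Z_B|_Y$ is the union of $Z_B|_{Y'}$ and some of the irreducible components of $V|_Y$.
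\end{lem}
\begin{proof}
Call a closed irreducible set $W \subset V|_Y$ \emph{dominant} if $\pi(W)=Y$. The map $\pi$ is proper and has finite fibers on $V$. So $W$ is dominant if and only if $\dim W=\dim Y$, and in that case $W$ is a component of $V|_Y$. Let $Y'$ be the union of
\begin{itemize}
    \item the sets $\pi(W)$, for the components $W$ of $V|_Y$ or of $V'|_Y$ that are not dominant, and
    \item the sets $\pi(W \cap W')$, for distinct dominant components $W$ and $W'$ of $V|_Y$.
\end{itemize}
Then $Y'$ is a proper closed subset of $Y$. The bound on its degree follows from (\ref{eq_degV}), (D1), and (D3).

Let $z \in Z_B|_Y$ with $\pi(z) \notin Y'$, and put $z_j=\Psi^j(z)$. Each $z_j$ lies on exactly one component $W_j$ of $V|_Y$. It also lies on a component of $V'|_Y$. That component is dominant, so it is a component of $V|_Y$, and hence it equals $W_j$. Therefore $\Psi(W_j) \subset V|_Y$. As $\Psi(W_j)$ is irreducible and contains $z_{j+1}$, it is contained in $W_{j+1}$. Thus $\Psi^j(W_0) \subset V$ for all $j$, that is, $W_0 \subset Z_B$.
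\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}]
The set $Z_B$ is closed and defined over $\Q$.
\begin{enumerate}
    \item The set $\cP(B)$ is mapped into itself by $\Psi$, and it lies in $V$ by Proposition \ref{prop_vanishing}. So it lies in $Z_B$.
    \item This holds because $\Psi(Z_B) \subset Z_B \subset V$.
    \item Let $\mathcal{Y}_0=\{\Hom_d^N\}$, and let $\mathcal{Y}_{i+1}$ consist of the irreducible components of the sets $Y'$ given by Lemma \ref{lem_stratify} for $Y \in \mathcal{Y}_i$. The dimension drops at each stage, so $\mathcal{Y}_{L+1}$ is empty. The number of stages is thus bounded in terms of $N$ and $d$, and the members of all the $\mathcal{Y}_i$ have degrees adding up to $B^{O(1)}$. By the lemma, $Z_B$ is a union of irreducible components of the sets $V|_Y$, where $Y$ runs over these members. Hence
    \begin{equation*}
        \delta(Z_B) \leq \sum_Y\delta(V|_Y) \leq 2^{L+N}\delta(V)\sum_Y\delta(Y) \leq B^{O(1)}. \qedhere
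    \end{equation*}
\end{enumerate}
\end{proof}

\section{Uniform Boundedness}\label{sect_uniform}

\subsection{Arbitrary families}
In any family of maps, Theorem \ref{thm_structure} confines the members that have unexpected preperiodic points to a subvariety of small degree. The statement covers all periods at once.

\begin{cor}\label{cor_family}
Let $Y \subset \Hom_d^N$ be an irreducible closed subvariety over $\Qbar$, and let $f_Y$ be the generic member of $Y$. For each $B \geq 2$ there is a closed set $Y_B \subsetneq Y$ of total degree at most $B^A\delta(Y)$ with the following property. If $(f,P) \in \cP(B)$ and $f \in Y \setminus Y_B$, then $P$ is a specialization of a preperiodic point of $f_Y$ of degree at most $B^A$ over $\Qbar(Y)$.
\end{cor}
\begin{proof}
Let $Y_B$ be the union of the images of the components of $Z_B|_Y$ that do not map onto $Y$. Its degree is bounded by Theorem \ref{thm_structure}(3), (D1), and (D3). If $(f,P) \in \cP(B)$ and $f \in Y \setminus Y_B$, then $(f,P)$ lies on a component $W$ that maps onto $Y$. By Theorem \ref{thm_structure}(2), the map $W \to Y$ has degree at most $B^A$, and $W$ is covered by the closed sets $\{\Psi^{m+n}=\Psi^m\}$ with $m+n \leq B^A$. Being irreducible, $W$ lies in one of them. So its generic point is preperiodic for $f_Y$.
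\end{proof}

For a one-parameter family, $Y_B$ is a set of at most $B^A\delta(Y)$ maps.

\subsection{The family $z^d+c$}
Poonen \cite{Poonen} conjectured for $d=2$, and Hutz \cite{Hutz} for all $d$, that $z^d+c$ with $c \in \Q$ has no rational cycle of length greater than $3$. We obtain a logarithmic bound, valid also for algebraic points, outside a very small set of parameters.

\begin{cor}\label{cor_unicritical}
Fix $d \geq 2$. For each $B \geq 2$, all but at most $B^A$ of the numbers $c \in \Qbar$ with $h(c) \leq B$ have the following property: every periodic point $P$ of $z^d+c$ with $[\Q(c,P):\Q] \leq B$ has minimal period at most $A\log B$.
\end{cor}
\begin{proof}
The maps $z^d+c$ form a closed curve $Y \subset \Hom_d^1$ of degree $1$, and the height of $z^d+c$ is $h(c)$. Exclude the points of $Y_B$. Let $P$ be as in the statement, with minimal period $n \geq 2$. By Corollary \ref{cor_family}, $P$ is a specialization of a preperiodic point $\xi$ of $f_Y$ of degree $B^{O(1)}$ over $\Qbar(Y)$. Some iterate $\xi'$ of $\xi$ is periodic, say of minimal period $n'$, and specializing shows that $n \mid n'$.

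The point $\xi'$ is a root of the dynatomic polynomial $\Phi^*_{n'}$ of $f_Y$. This polynomial is irreducible over $\Qbar(Y)$, by Bousch \cite{Bousch} for $d=2$ and Morton \cite{Morton} in general. Its degree is
\begin{equation*}
    \sum_{j \mid n'}\mu(n'/j)d^j \geq d^{n'}-(2d^{n'/2}-2) \geq d^{n'}/2,
\end{equation*}
where $\mu$ is the M\"obius function. Since the degree of $\xi'$ is at most that of $\xi$, we get $d^n \leq d^{n'} \leq B^{O(1)}$.
\end{proof}

Consider rational $c$ of multiplicative height at most $H$, with $H$ large. Taking $B$ to be about $\log H$ gives the statement in the introduction. Taking $B$ to be about $H^{\epsilon/A}$, for a fixed $\epsilon>0$, shows that for all but $H^\epsilon$ of these $c$, every periodic point of minimal period greater than $\epsilon\log H$ has degree greater than $H^{\epsilon/A}$.

\section{Examples, Running Time, and Next Steps}\label{sect_examples}

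The power maps show that the shape of the bounds cannot be improved much.

\begin{exmp}
Let $f=[x_0^d,\ldots,x_N^d]$. For $\ell \leq B$, the points $(1:\zeta_1:\cdots:\zeta_N)$, with $\zeta_1$ a primitive $\ell$-th root of unity and $\zeta_i^\ell=1$, are preperiodic and have degree at most $B$. Their number is $\sum_{\ell \leq B}\varphi(\ell)\ell^{N-1} \gg B^{N+1}$. So polynomial growth in $B$ is necessary in Theorem \ref{thm_structure} and in the running time of Theorem \ref{thm_algorithm}, and the exponent must depend on $N$.
\end{exmp}

\begin{exmp}\label{ex_period}
For $f(z)=z^2$, a primitive $3^j$-th root of unity has degree and minimal period both equal to $B=2\cdot3^{j-1}$. So $\cP(B)$ contains pairs that lie on no set $\{\Psi^{m+n}=\Psi^m\}$ with $n<B$, and the exceptional parameters in Corollary \ref{cor_unicritical} cannot be dispensed with.
\end{exmp}

\subsection{Running time}
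Both $h(f)$ and $[K:\Q]$ are bounded by a polynomial in the length of the input. So, for fixed $N$ and $d$, one table serves all inputs of a given length, and $\Pre(f,K)$ is computed by Boolean circuits of polynomial size. Moreover, the algorithm is correct for every table that passes the check, so a table certifies the complete answer. In particular, the problem of deciding whether $f$ has a $K$-rational periodic point lies in $\mathrm{NP} \cap \mathrm{coNP}$. It is not NP-hard unless $\mathrm{NP}=\mathrm{coNP}$. The exponents are large, and we make no claim that the method is practical.

A table can be found by exhaustive search in polynomial space. The obstacle to finding one quickly is the pigeonhole argument in Proposition \ref{prop_table}. Over a finite constant field that argument becomes linear algebra.

\begin{thm}\label{thm_ff}
Fix $N \geq 1$. Let $f:\P^N \to \P^N$ be a morphism of degree $d \geq 2$ over $\F_q(t)$, given by forms whose coefficients lie in $\F_q[t]$ and have degree at most $B$. Then $\Pre(f,\F_q(t))$ can be computed by a deterministic algorithm in time polynomial in $q$, $d$, and $B$.
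\end{thm}
\begin{proof}
Let the height of a point be the largest degree of a coordinate of a primitive lift to $\F_q[t]^{N+1}$. Inequality (\ref{eq_height}) holds with no error term, so preperiodic points have height at most $eB$. Let $u$ be least with $q^u>eB$. In this proof we redefine the parameters by
\begin{equation*}
    T=k\rho eB+1, \qquad r=uT^{N+2},
\end{equation*}
with $k$ again least such that $M \geq r$. Then $q^u$, $M$, $T$, and $r$ are bounded by a polynomial in $q$, $d$, and $B$. So is $R$, because $\binom{N+\rho}{N} \leq (Nd)^N \leq d^{N(1+\log_2N)}$.

Substituting the coefficients of $f$, we regard $\widetilde{G}$, for $G \in \cW \otimes \F_q$, as a polynomial in $(t,x)$. For each $\xi \in \F_{q^u}^{N+2}$, let $\cL_\xi$ be the space of those $G \in \cW \otimes \F_q$ for which the Taylor expansion of $\widetilde{G}$ at $\xi$ has no terms of total degree less than $T$. It has codimension at most $r$ and is computed by linear algebra over $\F_q$.

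The resultant of $f$ is a nonzero polynomial in $t$ of degree at most $eB$, so it is nonzero at some $\tau \in \F_{q^u}$. Let $P \in \Pre(f,\F_q(t))$ have primitive lift $x(t)$, and let $\xi=(\tau,x(\tau))$. Write $F^j(x)=c_jx^{(j)}$ with $c_j \in \F_q[t]$ and $x^{(j)}$ primitive. Then $c_j(\tau) \neq 0$, because $F$ still defines a morphism at $t=\tau$. For $G \in \cL_\xi$, the polynomial
\begin{equation*}
    \widetilde{G}(t,x(t))=(c_0\cdots c_{k-1})^\rho\,G(x^{(0)},\ldots,x^{(k-1)})
\end{equation*}
vanishes to order at least $T$ at $\tau$. The last factor has degree at most $k\rho eB<T$, so it is zero.

This replaces Proposition \ref{prop_vanishing}. The proof of Lemma \ref{lem_finite} applies to the spaces $\cL_\xi$, and steps (1)--(3) now go through with these spaces in place of the lists. The roots in $\F_q(t)$ are found by factoring polynomials in two variables over $\F_q$, which takes deterministic time polynomial in $q$ and the degrees \cite{Lenstra85}.
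\end{proof}

\subsection{Next steps}
The first question is whether tables can be constructed in polynomial time in characteristic zero. This would remove the precomputation from Theorem \ref{thm_algorithm}. A second is to find the best exponent in Theorem \ref{thm_structure}. The induction in Section \ref{sect_subvarieties} squares a degree at every stage and is surely wasteful. Finally, Theorem \ref{thm_structure} limits the number of isolated preperiodic pairs but does not bound their periods independently of $B$. Such a bound, over fields of fixed degree, is part of the Morton--Silverman conjecture and remains open.

\end{document}
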